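\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[subsection]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}

\newcommand{\Top}{\texttt{Top}}
\newcommand{\Sp}{\texttt{Sp}}
\newcommand{\Ho}{\mathcal{H}o\,}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{A short proof of the relative recognition principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper a short proof of Vieira's relative recognition principle is given. The principle identifies, up to homotopy, the grouplike algebras over a resolution of the Swiss-cheese 2-operad $\SC^N$ with the pairs $(\Omega^N_{\rm rel}\iota,\Omega^NY)$ associated to maps $\iota:A\to Y$. A straight-line homotopy shows that the relative approximation map is a product of two absolute ones, and this replaces the quasifibration on which the original proof rests. We obtain equivalences of homotopy categories for connected algebras when $1\leq N<\infty$ and for grouplike algebras when $2\leq N\leq\infty$. The grouplike case $N=2$ was left open by Vieira.
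\end{abstract}

\section{Introduction}

In this paper we give a short proof of the relative recognition principle of Vieira \cite{Vi18,Vi20}. A pointed map $\iota:A\to Y$ with homotopy fiber $F\iota$ determines a pair of spaces $\Omega^N_2\iota=(\Omega^{N-1}F\iota,\Omega^NY)$, on which the Swiss-cheese 2-operad $\SC^N$ acts. The principle says that, under the natural connectivity assumptions, $\iota$ can be recovered from this action, and that every grouplike action arises in this way.

The absolute recognition principle was deduced by May \cite{Ma72} from his approximation theorem, which compares the free algebra $C^NZ$ over the little cubes operad with $\Omega^N\Sigma^NZ$. For disconnected $Z$ the comparison map $\alpha^N$ is a group completion, by work of Segal \cite{Se73} and Cohen \cite{CLM76}. The main step of \cite{Vi18} is to show that the open component of a free Swiss-cheese algebra is the total space of a quasifibration
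$$C^NZ_c\longrightarrow (SC^NZ)_o\longrightarrow C^{N-1}Z_o .$$
That argument uses a filtration criterion for quasifibrations, an explicit lifting of homotopies and a compactness argument. Our proof uses instead that \emph{the total space is a product}: the closed cubes can be moved out of the way of the open ones along straight lines. The target of the relative approximation map is visibly a product too, and the map becomes $\alpha^{N-1}\times\alpha^N$. Resolving an algebra by free ones then gives the theorem. No quasifibration is constructed, and the equivalences are proved without model structures on operads or algebras. The only substantial input is the absolute theory, which is also an input of \cite{Vi18}.

We will show that, for any weak equivalence of 2-operads $\D\to\SC^N$, the functor $\Omega_2^N$ induces equivalences
\begin{align*}
\Ho\Top^{\to}_{N}&\simeq\Ho\D[\Top]_0 &&(1\leq N<\infty),\\
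\Ho\Top^{\to}_{N-1}&\simeq\Ho\D[\Top]_{\rm grp} &&(2\leq N<\infty),\\
\Ho\Sp^{\to}_{0}&\simeq\Ho\D[\Top]_{\rm grp} &&(N=\infty).
\end{align*}
On the left are relative spaces and relative spectra of the indicated connectivity, and on the right are connected and grouplike $\D$-spaces. For cofibrant $\D$ these are the main theorems of \cite{Vi18}, with the addition of $N=2$ in the second line. That case is stated as open in \cite{Vi18} and lies outside the range $3\leq N\leq\infty$ of \cite{Vi20}; we know of no earlier proof. The disconnected case for $N=1$ is due to Hoefel, Livernet and Stasheff \cite{HLS16} and is not treated here.

It is well known that the individual spaces of the Swiss-cheese operad have the homotopy type of products. Voronov used this for $N=2$ to compute the homology of the operad \cite{Vo99}, and a separation of open and closed cubes appears in \cite{Vi18} inside the fibers of the quasifibration. What we add is the observation that the splitting can be carried out on whole free algebras, compatibly with the approximation map. The passage from free algebras to all algebras is May's method. It is also the method of \cite{Vi18}, and we use it in the form given by Kong, May and Zou \cite{KMZ24}. Defining group completions through classifying spaces goes back to Segal (see also \cite[\S11]{Man20}), and it is this definition that lets us include $N=2$. Carmona and \v Svraka have recently proved an additivity theorem for Swiss-cheese $\infty$-operads \cite{CS25}, which we do not need.

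The paper has three further sections. Section 2 fixes the notation for relative loop spaces and geometric realization. Section 3 reviews 2-operads, free resolutions and group completions. The material of both is standard. The splitting and the recognition principle are in section 4.

\section{Topological spaces, loop functors and realization}

In 2.1 we recall the 2-loop space and 2-suspension functors, and in 2.2 we record when the former commute with realization.

Spaces are compactly generated and weakly Hausdorff. A \textit{cofibration} is the inclusion $W'\subset W$ of an NDR-pair. Thus there are a map $u:W\to I$ with zero set $W'$ and a homotopy $h_t$ rel $W'$, starting at the identity, with $h_1(w)\in W'$ whenever $u(w)<1$. A point is \textit{nondegenerate} if its inclusion is a cofibration, and a space is \textit{well-pointed} if its base point is nondegenerate. We write $\Gamma=|\Sing(-)|$ for the functorial CW approximation.

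A \textit{pair} $Z=(Z_o,Z_c)$ consists of two pointed spaces, and properties of pairs and of their maps are meant componentwise. The symbol $\Ho$ denotes localization at the weak equivalences. The subcategories that we localize are closed under weak equivalences, so this gives the same homotopy categories as the model structures of \cite{Vi18}.

\subsection{Relative spaces and relative loop spaces}

A \textit{relative space} is a pointed map $\iota:A\to Y$, and weak equivalences are detected on $A$ and $Y$. It is \textit{$m$-connected} if $Y$ is $m$-connected and $A$ is $(m-1)$-connected. Such relative spaces form the category $\Top^\to_m$. The homotopy fiber
$$F\iota=\{(a,\beta)\in A\times Y^I\mid \beta(0)=\iota(a),\ \beta(1)=\ast\}$$
is then $(m-1)$-connected. We put $\Omega^N_{\rm rel}\iota=\Omega^{N-1}F\iota$.

\begin{defin}
For $1\leq N<\infty$ the \textit{2-loop space functor} and its left adjoint, the \textit{2-suspension functor}, are
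\begin{align*}
\Omega^N_2\iota&=(\Omega^{N-1}F\iota,\ \Omega^NY),\\
\Sigma^N_2Z&=\left(\Sigma^{N-1}Z_o\hookrightarrow (Z_o\wedge I\wedge S^{N-1})\vee\Sigma^NZ_c\right).
\end{align*}
Here $I$ is pointed at $1$, and the arrow includes the base of the cone.
\end{defin}

A point of $\Omega^{N-1}F\iota$ consists of maps $a:I^{N-1}\to A$ and $\beta:I^N\to Y$, the path coordinate being the first one. For $N\geq2$ we write $\Omega^N_2=\Omega\Omega_2^{N-1}$, with $\Omega$ referring to the last coordinate. If $Z$ is well-pointed then $\Sigma^N_2Z$ is $(N-1)$-connected, and it is $N$-connected if $Z$ is also connected.

\begin{lema}\label{reflect}
The functor $\Omega^N_2$ preserves weak equivalences. It reflects them on $\Top^\to_N$, and also on $\Top^\to_{N-1}$ if $N\geq2$.
\end{lema}

\textbf{Proof:} Homotopy fibers and loop spaces preserve weak equivalences. In the two cases of the second claim $A$, $Y$ and $F\iota$ are connected, and every nonzero homotopy group of $Y$ or $F\iota$ is one of $\Omega^NY$ or $\Omega^{N-1}F\iota$. The five lemma applies to the long exact sequence of $\iota$. $\blacksquare$

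\subsection{Geometric realization}

A simplicial pointed space $W_\bullet$ is \textit{good} if its terms are well-pointed and its degeneracies are cofibrations. Let $|W_\bullet|$ be its realization and $\|W_\bullet\|$ its fat realization. Besides the fact that $|-|$ preserves finite products and closed inclusions, we use the following.
\begin{enumerate}[(R1)]
\item The functor $\|-\|$ takes degreewise weak equivalences to weak equivalences, and degreewise $m$-connected objects to $m$-connected spaces \cite[\S2]{ER19}.
\item If $W_\bullet$ is good then $|W_\bullet|$ is well-pointed and $\|W_\bullet\|\to|W_\bullet|$ is a weak equivalence \cite[Appendix A]{Se74}.
\item If a square of simplicial spaces is homotopy cartesian in each degree, and its right column consists of connected spaces in each degree, then its fat realization is homotopy cartesian \cite[B.4]{BF78}.
\end{enumerate}
Given a pointed map $|W_\bullet|\to W$, we write $W\simeq\hocolim W_\bullet$ if the composite $\|W_\bullet\|\to W$ is a weak equivalence.

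\begin{lema}\label{loops}
If $\iota_\bullet$ is a good simplicial relative space and each $\iota_q$ is $(N-1)$-connected, then $\Omega^N_2|\iota_\bullet|\simeq\hocolim\Omega^N_2\iota_\bullet$.
\end{lema}

\textbf{Proof:} Suppose that $A\simeq\hocolim A_\bullet$ and $Y\simeq\hocolim Y_\bullet$, compatibly with maps $\iota_\bullet$ and $\iota$, and that each $Y_q$ is connected. Let $PY$ be the contractible path space. In the natural map of squares
$$
\vcenter{\xymatrix{\|F\iota_\bullet\|\ar[r]\ar[d]&\|PY_\bullet\|\ar[d]\\ \|A_\bullet\|\ar[r]&\|Y_\bullet\|}}
\quad\longrightarrow\quad
\vcenter{\xymatrix{F\iota\ar[r]\ar[d]&PY\ar[d]\\ A\ar[r]&Y}}
$$
both squares are homotopy cartesian, by (R3). Three of the four components are weak equivalences, hence $F\iota\simeq\hocolim F\iota_\bullet$. Taking $A_\bullet$ and $A$ to be points gives $\Omega Y\simeq\hocolim\Omega Y_\bullet$. Now start from (R2), and apply this last statement $N$ times to the $(N-1)$-connected spaces $Y_q$ and $N-1$ times to the $(N-2)$-connected spaces $F\iota_q$. $\blacksquare$

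\section{Monads, operads and 2-operads}

In 3.1 the little cubes operads and the Swiss-cheese 2-operads are recalled. In 3.2 algebras are resolved by free ones. In 3.3 we state what is needed from the absolute theory.

\subsection{Little cubes and Swiss-cheese 2-operads}

A \textit{2-operad} $\mathcal O$ is a topological operad with colors $o$ (open) and $c$ (closed) in which operations with closed output have only closed inputs. So it consists of an ordinary operad $\{\mathcal O(n)\}$ and of spaces $\mathcal O(m,n)$ of operations with $m$ open inputs, $n$ closed inputs and open output. As in \cite{Vi18}, $\mathcal O(0)$ and $\mathcal O(0,0)$ are points. The associated monad $O$ on pairs has
$$(OZ)_o=\Big(\coprod_{m,n}\mathcal O(m,n)\times_{\Sigma_m\times\Sigma_n}Z_o^m\times Z_c^n\Big)\Big/\sim,$$
where $\sim$ deletes inputs labeled by a base point. The component $(OZ)_c$ is defined likewise from $\mathcal O(n)$ and $Z_c$. The algebras are called \textit{$\mathcal O$-spaces} and form the category $\mathcal O[\Top]$.

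The space $\C^N(n)$ consists of the configurations of $n$ little cubes in $I^N$, with parallel axes and disjoint interiors. In particular $\C^0(m)$ is a point for $m\leq1$ and is empty otherwise, so that $C^0$ is the identity monad. The Swiss-cheese 2-operad has $\SC^N(n)=\C^N(n)$, and $\SC^N(m,n)\subset\C^N(m+n)$ is the subspace in which the $m$ open cubes meet the face $\{0\}\times I^{N-1}$. We write
$$[0,h_i]\times e_i\quad\text{for the open cubes},\qquad [a_j,b_j]\times f_j\quad\text{for the closed cubes},$$
with $e_i$ and $f_j$ little $(N-1)$-cubes. Adding a last factor $I$ to all cubes gives inclusions $\SC^N\subset\SC^{N+1}$, whose union is $\SC^\infty$.

A configuration in $\SC^N(m,n)$ acts on elements $(a_i,\beta_i)\in\Omega^{N-1}F\iota$ and $\delta_j\in\Omega^NY$ by inserting $a_i$ in $e_i$, $\beta_i$ in the $i$-th open cube, $\delta_j$ in the $j$-th closed cube, and base points elsewhere. Together with the usual action on $\Omega^NY$, this makes $\Omega_2^N\iota$ an $\SC^N$-space. The units of the adjunctions extend to the algebra maps
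$$\alpha^N:C^NW\to\Omega^N\Sigma^NW,\qquad \alpha^N_2:SC^NZ\to\Omega^N_2\Sigma^N_2Z.$$

From now on $\phi:\D\to\SC^N$ is a map of 2-operads that is a weak equivalence in each arity, for instance a cofibrant resolution. If $N\geq2$ and $X$ is a $\D$-space, binary operations make $\pi_0X_o$ and $\pi_0X_c$ into monoids, and $X$ is \textit{grouplike} if both are groups. The connected and the grouplike $\D$-spaces form the categories $\D[\Top]_0$ and $\D[\Top]_{\rm grp}$.

\subsection{Free resolutions}

\begin{lema}\label{monad}
Let $Z$ be a well-pointed pair and $\mathcal O$ a 2-operad.
\begin{enumerate}[i)]
\item If $Z'\subset Z$ is a cofibration that has a retraction, so is $OZ'\subset OZ$. In particular $OZ$ is well-pointed. If $Z$ is connected, so is $OZ$.
\item The map $DZ\to SC^NZ$ is a weak equivalence, and $D$ preserves weak equivalences between well-pointed pairs.
\end{enumerate}
\end{lema}

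\textbf{Proof:} i) If $(u,h_t)$ represents $Z'\subset Z$ as an NDR-pair, then the function $[d;z_1,\dots,z_k]\mapsto\max u(z_i)$ and the homotopy $Oh_t$ do the same for $OZ'\subset OZ$. If $Z$ is connected, move every label to the base point.

ii) Filter by the number of inputs. Each stage is obtained from the previous one by attaching spaces $\D(m,n)\times_G(Z_o^m\times Z_c^n)$, with $G=\Sigma_m\times\Sigma_n$, along the subspaces where some label is a base point. These subspaces are cofibrations \cite[A.4]{Ma72}. The finite group $G$ acts freely on the Hausdorff space $\SC^N(m,n)$, so all the quotient maps by $G$ are coverings, for $\D$ as well as for $\SC^N$. Equivariant weak equivalences therefore descend to the quotients. Both claims follow from the gluing lemma by induction on the filtration, and the closed component is treated in the same way. $\blacksquare$

\medskip
The functor $\Sing$, from $\D$-spaces to pairs of pointed simplicial sets, has the left adjoint $D|-|$. The resulting comonad $D\Gamma$ gives each $\D$-space $X$ its standard simplicial resolution $X_\bullet\to X$, with
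$$X_q=DZ_q,\qquad Z_q=\Gamma(D\Gamma)^qX .$$
The degeneracies are induced by inclusions of subcomplexes $Z_q\subset Z_{q+1}$ that have retractions, so $X_\bullet$ is good by \ref{monad}. The augmented object $\Sing X_\bullet\to\Sing X$ has an extra degeneracy, so $\|\Gamma X_\bullet\|\to\Gamma X$ is a weak equivalence. By (R1) and (R2),
\begin{equation}\label{aug}
|X_\bullet|\longrightarrow X\quad\text{is a natural weak equivalence of $\D$-spaces.}
\end{equation}
Lemma \ref{monad} also shows that the functors $X\mapsto Z_q$ preserve weak equivalences and connectedness.

\subsection{Group completions}

The \textit{classifying space} of a well-pointed $\C^1$-space $M$ is the realization $BM$ of May's bar construction $p\mapsto\Sigma(C^1)^pM$, which is good \cite[A.10]{Ma72}. A $\C^1$-map $f:M\to\Omega W$ induces a map $f^\flat:BM\to W$, and $f=\Omega f^\flat\circ\kappa$, where $\kappa:M\to\Omega BM$ is adjoint to the inclusion of $\Sigma M$ in $BM$.

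\begin{defin}
A $\C^1$-map $f:M\to\Omega W$ is a \textit{group completion} if $f^\flat$ is a weak equivalence.
\end{defin}

We let $\C^1$ act on $\C^N$-spaces, and for $N\geq2$ on both components of $\SC^N$-spaces, through the cubes $I^{N-1}\times e$. The following is classical.

\begin{teor}\label{classical}
Let all spaces be well-pointed.
\begin{enumerate}[i)]
\item The functor $B$ preserves weak equivalences, and $B(M\times M')\to BM\times BM'$ is a weak equivalence.
\item If $\pi_0M$ is a group then $\kappa$ is a weak equivalence.
\item For $1\leq N<\infty$ the map $\alpha^N:C^NW\to\Omega(\Omega^{N-1}\Sigma^NW)$ is a group completion.
\end{enumerate}
\end{teor}

Items i) and ii) are the usual facts about topological monoids, since $M$ is naturally equivalent to a monoid and $BM$ to its classifying space \cite{Th79,Fi84}. Item iii) is the approximation theorem in Segal's form \cite{Se73}. For $N=1$ it is \cite[9.9]{Ma72}. For $N\geq2$ it can also be read off from the homological form used in \cite{Vi18}. Indeed, both $\alpha^N$ and $\kappa$ induce on homology the localization at $\pi_0C^NW$ (\cite[III.3.3]{CLM76}, \cite{MS76}), so $\Omega(\alpha^N)^\flat$ is a homology isomorphism of loop spaces, hence a weak equivalence.

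By i), group completions are closed under finite products and invariant under weak equivalences of $M$ and of $W$. By ii), a group completion with grouplike source is a weak equivalence. In particular $\alpha^N$ is a weak equivalence when $W$ is connected.

\begin{lema}\label{realgc}
Let $M_\bullet$ be a good simplicial $\C^1$-space, let $f_\bullet:M_\bullet\to\Omega W_\bullet$ be a group completion in each degree, and let $W\simeq\hocolim W_\bullet$. Then the induced map $f:|M_\bullet|\to\Omega W$ is a group completion.
\end{lema}

\textbf{Proof:} The functors $\Sigma$ and $C^1$ commute with realization \cite[12.1, 12.2]{Ma72}, so $B|M_\bullet|=|BM_\bullet|$. The bisimplicial space $\Sigma(C^1)^pM_q$ is good in each direction, and $p\mapsto\Sigma(C^1)^p|M_\bullet|$ is good. Interchanging the two fat realizations therefore shows that $\|BM_\bullet\|\to B|M_\bullet|$ is a weak equivalence. Its composite with $f^\flat$ is the weak equivalence $\|BM_\bullet\|\to\|W_\bullet\|\to W$. $\blacksquare$

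\section{Relative recognition principle}

In 4.1 the relative approximation map is split as a product. The recognition principle follows in 4.2 for finite $N$, and in 4.3 for $N=\infty$ by passing to a colimit. Subsection 4.4 is not used in these proofs; it checks that our inverse equivalences agree with those of \cite{Vi18}.

\subsection{Approximation theorem}

Let $1\leq N<\infty$. The bases $e_i$ of the open cubes of a configuration have disjoint interiors. Recording these bases and the closed cubes defines maps
$$\rho:\SC^N(m,n)\to\C^{N-1}(m)\times\C^N(n).$$

\begin{lema}\label{split}
For every pair $Z$ the maps $\rho$ induce a homotopy equivalence
$$\rho:(SC^NZ)_o\longrightarrow C^{N-1}Z_o\times C^NZ_c ,$$
which is a $\C^1$-map if $N\geq2$.
\end{lema}

\textbf{Proof:} Put $\lambda_t(x)=(1-\frac t2)x+\frac t2$ for $t\in I$, and deform a configuration by
\begin{align*}
[0,h_i]\times e_i\ &\longmapsto\ [0,(1-t)h_i+\tfrac t2]\times e_i,\\
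[a_j,b_j]\times f_j\ &\longmapsto\ [\lambda_t(a_j),\lambda_t(b_j)]\times f_j .
\end{align*}
Open cubes keep disjoint interiors because their bases do not move. Closed cubes do so because they all move by the same embedding. If the interiors of $e_i$ and $f_j$ meet, then $h_i\leq a_j$, and hence $(1-t)h_i+\frac t2\leq\lambda_t(a_j)$. So this is a homotopy in $\SC^N(m,n)$.

It goes from the identity to $\sigma\rho$, where $\sigma$ erects an open cube of height $\frac12$ on each $e_i$ and compresses the closed cubes into $[\frac12,1]\times I^{N-1}$ by $\lambda_1$. Moving the closed cubes by $\lambda_t$ also gives a homotopy from the identity to $\rho\sigma$.

These maps and homotopies treat each cube separately. They therefore commute with relabeling and deleting cubes, and pass to the free algebras. Finally, $\rho$ commutes with juxtaposing configurations along the last coordinate. $\blacksquare$

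\begin{teor}[Relative approximation theorem]\label{approx}
Let $Z$ be a well-pointed pair. If $N\geq2$, both components of
$$\alpha^N_2:SC^NZ\longrightarrow\Omega\,(\Omega_2^{N-1}\Sigma^N_2Z)$$
are group completions. If $N\geq1$ and $Z$ is connected, $\alpha_2^N$ is a weak equivalence.
\end{teor}

\textbf{Proof:} Collapsing the cone gives a weak equivalence $r$ from $\Sigma^N_2Z$ to the constant map $\Sigma^{N-1}Z_o\to\Sigma^NZ_c$. The homotopy fiber of the latter is $\Sigma^{N-1}Z_o\times\Omega\Sigma^NZ_c$. On closed components, $\Omega^Nr\circ\alpha^N_2=\alpha^N$. On open components we have the square
$$
\xymatrix@C=2.2cm{
(SC^NZ)_o\ar[r]^{\alpha^N_2}\ar[d]_\rho^\simeq&\Omega^{N-1}F\Sigma^N_2Z\ar[d]^{\Omega^{N-1}Fr}_\simeq\\
C^{N-1}Z_o\times C^NZ_c\ar[r]^-{\alpha^{N-1}\times\alpha^N}&\Omega^{N-1}\Sigma^{N-1}Z_o\times\Omega^N\Sigma^NZ_c .}
$$
It commutes strictly. Indeed, $\alpha_2^N$ takes a labeled configuration to an element $(a,\beta)$ in which $a$ is $\alpha^{N-1}$ of the labeled bases $e_i$. The map $\beta$ sends the open cubes into the cone, so once the cone is collapsed it is $\alpha^N$ of the labeled closed cubes.

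For $N\geq2$ all four maps are $\C^1$-maps, and the right one is $\Omega$ of a weak equivalence. Both claims now follow from \ref{classical}, together with the fact that $\alpha^0$ is the identity. $\blacksquare$

\medskip
The group completions cannot be replaced by weak equivalences when $Z$ underlies a grouplike algebra, as is asserted in \cite[\S4.1]{Vi18}, because $C^NW$ is never grouplike for disconnected $W$. They become weak equivalences only after realization.

\subsection{Finite relative recognition principle}

Let $1\leq N<\infty$, and regard $\Omega^N_2$ as a functor to $\D$-spaces through $\phi$. It has a left adjoint $L$, given by the coequalizer of $\Sigma^N_2DX\rightrightarrows\Sigma^N_2X$. The restriction functor $\phi^*$ likewise has a left adjoint $\phi_!$. On free algebras $LDZ=\Sigma_2^NZ$ and $\phi_!DZ=SC^NZ$.

\begin{defin}
The \textit{relative delooping} of a $\D$-space $X$ is $B^N_2X=|LX_\bullet|$.
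\end{defin}

The simplicial relative space $LX_\bullet$ has terms $\Sigma^N_2Z_q$, and its degeneracies are inclusions of subcomplexes, so it is good. By (R1) and (R2), the functor $B^N_2$ preserves weak equivalences and takes values in $\Top^\to_{N-1}$. It takes connected $\D$-spaces to $\Top^\to_N$.

The unit and the counit of the adjunction give natural maps
$$\eta:|X_\bullet|\to|\Omega^N_2LX_\bullet|\to\Omega^N_2B^N_2X,\qquad
\epsilon:B^N_2\Omega^N_2\iota\to L\Omega^N_2\iota\to\iota .$$
The first is a $\D$-map, since operations on a realization are performed with the simplicial coordinate fixed.

\begin{teor}\label{unit}
If $X$ is connected, or if $N\geq2$ and $X$ is grouplike, then $\eta$ is a weak equivalence.
\end{teor}

\textbf{Proof:} Put $M_\bullet=\phi_!X_\bullet$ and $\iota_\bullet=LX_\bullet$. Then $M_q=SC^NZ_q$, and $M_\bullet$ is good by \ref{monad}. The map $\eta$ factors as
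$$|X_\bullet|\longrightarrow|M_\bullet|\longrightarrow\Omega^N_2|\iota_\bullet| .$$
The first map is a weak equivalence by \ref{monad}. The second is induced by the maps $\alpha^N_2:M_q\to\Omega^N_2\iota_q$.

If $X$ is connected, so are the $Z_q$. These maps are then weak equivalences by \ref{approx}, and \ref{loops} finishes the proof.

If $N\geq2$, they are group completions by \ref{approx}, and $\Omega^{N-1}_2|\iota_\bullet|\simeq\hocolim\Omega_2^{N-1}\iota_\bullet$ by \ref{loops}. By \ref{realgc}, the second map is a group completion in each component. When $X$ is grouplike so is $|M_\bullet|$, by (\ref{aug}), and this group completion is a weak equivalence. $\blacksquare$

\begin{teor}\label{finite}
The functors $B^N_2$ and $\Omega^N_2$ induce inverse equivalences
\begin{align*}
\Ho\D[\Top]_{\rm grp}&\simeq\Ho\Top^\to_{N-1}&&\text{for } 2\leq N<\infty,\\
\Ho\D[\Top]_0&\simeq\Ho\Top^\to_N&&\text{for } 1\leq N<\infty.
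\end{align*}
\end{teor}

\textbf{Proof:} Both functors preserve weak equivalences and map the stated subcategories to each other. By (\ref{aug}) and \ref{unit} we have natural weak equivalences
$$X\longleftarrow|X_\bullet|\stackrel{\eta}{\longrightarrow}\Omega^N_2B^N_2X.$$
For $X=\Omega^N_2\iota$, the triangle identity says that $\Omega^N_2\epsilon\circ\eta$ is the augmentation (\ref{aug}). Hence $\Omega^N_2\epsilon$ is a weak equivalence, and by \ref{reflect} so is $\epsilon:B^N_2\Omega^N_2\iota\to\iota$. $\blacksquare$

\medskip
In particular, for $N\geq2$, a pair is weakly equivalent to some $\Omega_2^N\iota$ if and only if it is weakly equivalent to a grouplike $\D$-space. For cofibrant $\D$ and a pair of CW complexes, the action can then be transported to the pair itself by homotopy invariance \cite[Thm.~3.5]{BM03}, as in \cite{Vi18}.

\subsection{Infinite relative recognition principle}

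A \textit{relative spectrum} is a map $\iota:A\to Y$ of sequential spectra, with levels $\iota_k:A_k\to Y_k$. It is \textit{0-connective} if $\pi_qY=0$ for $q\leq0$ and $\pi_qA=0$ for $q<0$. These form the category $\Sp^\to_0$, whose weak equivalences are the stable equivalences on $A$ and $Y$.

We consider only spectra whose adjoint structure maps $E_k\to\Omega E_{k+1}$ are closed inclusions. This holds whenever the maps $E_k\wedge S^1\to E_{k+1}$ are closed inclusions, and so for cofibrant spectra. The restriction therefore leaves the homotopy category unchanged. The \textit{infinite 2-loop space} of $\iota$ is the grouplike $\SC^\infty$-space
$$\Omega^\infty_2\iota=\varinjlim_N\Omega^N_2\iota_{N-1}.$$

Put $\iota'_k=\varinjlim_j\Omega^j\iota_{k+j}$. Then $\iota\to\iota'$ is a stable equivalence, the adjoint structure maps of $\iota'$ are homeomorphisms, and
\begin{equation}\label{strict}
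\Omega^\infty_2\iota=\Omega^N_2\iota'_{N-1}\quad\text{as $\SC^N$-spaces, for every finite $N$.}
\end{equation}
In particular $\Omega_2^\infty$ preserves weak equivalences. If $\iota$ is 0-connective, then $\iota'_k$ is $k$-connected.

\begin{lema}\label{change}
For $1\leq N\leq\infty$ the functor $\phi^*:\Ho\SC^N[\Top]\to\Ho\D[\Top]$ is an equivalence, with inverse $\Phi X=|\phi_!X_\bullet|$.
\end{lema}

\textbf{Proof:} By \ref{monad}, the map $|X_\bullet|\to\phi^*\Phi X$ is a weak equivalence. Since $\phi^*$ preserves and reflects weak equivalences, the proof of \ref{finite} applies with $(\phi_!,\phi^*)$ in place of $(L,\Omega_2^N)$. $\blacksquare$

\begin{teor}\label{infinite}
For every weak equivalence $\D\to\SC^\infty$, the functor $\Omega^\infty_2$ induces an equivalence
$$\Ho\Sp^\to_0\simeq\Ho\D[\Top]_{\rm grp}.$$
\end{teor}

\textbf{Proof:} The equivalence of \ref{change} preserves and reflects grouplike algebras, so we may take $\D=\SC^\infty$. For a grouplike $X$, let $X^N_\bullet$, with terms $SC^NZ^N_q$, be its resolution as an $\SC^N$-space. The inclusion $\SC^N\subset\SC^{N+1}$ induces inclusions of subcomplexes $Z_q^N\subset Z_q^{N+1}$, and hence closed inclusions
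$$SC^NZ^N_q\subset SC^{N+1}Z^{N+1}_q,\qquad \Sigma_2^NZ^N_q\wedge S^1\subset\Sigma_2^{N+1}Z^{N+1}_q .$$
The actions on 2-loop spaces are compatible with adding a last coordinate. So these inclusions are simplicial, and they commute with $\eta$ and $\epsilon$.

After realization, the inclusions on the right make $(B^\infty_2X)_k=B^{k+1}_2X$ a relative spectrum. It is 0-connective because its $k$-th level is $k$-connected, and $B_2^\infty$ preserves weak equivalences level by level. The natural maps of $\SC^\infty$-spaces
$$X\longleftarrow\varinjlim|X^N_\bullet|\longrightarrow\varinjlim\Omega^N_2B^N_2X=\Omega^\infty_2B^\infty_2X$$
are colimits along closed inclusions of the weak equivalences (\ref{aug}) and \ref{unit}, so they are weak equivalences.

Conversely, let $\iota$ be 0-connective. By (\ref{strict}), the maps $\epsilon:B^N_2\Omega^\infty_2\iota\to\iota'_{N-1}$ form a map of relative spectra. They are weak equivalences for $N\geq2$ by the proof of \ref{finite}. This gives natural stable equivalences $B^\infty_2\Omega^\infty_2\iota\to\iota'\leftarrow\iota$. $\blacksquare$

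\subsection{Comparison with the two sided bar construction}

The inverse of $\Omega_2^N$ is written in \cite{Vi18} as the bar construction $B(\Sigma^N_2,D,X)$, the realization of $q\mapsto\Sigma^N_2D^qX$, applied to cofibrant $\D$ and $X$. We check that this is the functor used above.

\begin{prop}
Let $N<\infty$. If the identity operations of $\D$ and the base points of $X$ are nondegenerate, there is a natural weak equivalence $B^N_2X\to B(\Sigma^N_2,D,X)$. These hypotheses hold when $\D$ and $X$ are cofibrant.
\end{prop}

\textbf{Proof:} The counit of $\Gamma$ gives maps $Z_q\to D^qX$, which are weak equivalences by \ref{monad}. Applying $\Sigma^N_2$ gives a simplicial map from $LX_\bullet$ to the bar construction, so it suffices to see that the latter is good. For well-pointed $Z$ the unit $Z\to DZ$ is a cofibration, because the identities are nondegenerate and the filtration in \ref{monad} is by cofibrations. It has a retraction when $Z$ is an algebra, so \ref{monad}.i) gives goodness.

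A point of a space $W$ is nondegenerate if (a) it is the zero set of a map $W\to I$, and (b) the identity of $W$ factors through a well-pointed space up to pointed homotopy. A trivial fibration onto a cofibrant object has a section. Sections of the mapping path fibrations of $\Gamma\D\to\D$ and $|X_\bullet|\to X$ give (b).

For (a), regard $I$ as a commutative monoid under $\max$. The elements $(x,t)$ with $t>0$ or $x=\ast$ form a subalgebra of $X\times(I,I)$. Similarly, attach a number $t_i\in I$ to each input of an operation $d$ of $\D$, and compose the numbers by $\max$. The elements for which all $t_i>0$, or $d$ is an identity, form a 2-operad. The projections to $X$ and $\D$ are trivial fibrations, because a map from a sphere to $I$ extends to the disk with positive values in the interior. Their sections give (a). $\blacksquare$

\medskip
For $N=\infty$ the delooping in \cite{Vi18} has levels $B(\Sigma_2^{k+1},D^{k+1},X)$, where $\D$ is the colimit of compatible resolutions $\D^k\to\SC^k$. The maps of the proposition commute with the structure maps of these spectra. By \ref{monad}, the functor $B_2^{k+1}$ is invariant under weak equivalences of both the operad and the algebra. The zigzag $X\leftarrow|X_\bullet|\to\phi^*\Phi X$ therefore identifies that delooping, level by level, with $B_2^\infty\Phi X$.

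\end{document}
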